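\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\divp}{\operatorname{div}_\phi}
\newcommand{\ricd}{{\rm Ric}_\phi^\infty}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt} \vspace{.3cm}

{\Large \bf Gradient Schr\"{o}dinger Operators, \\[3mm] the Dirichlet Principle and applications}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript

\rule{\textwidth}{1.5pt}
\end{center}

\begin{abstract}
We give a short proof of Espinar's comparison theorem for gradient Schr\"{o}dinger operators. On a manifold of finite $\phi$-capacity, let $u>0$ satisfy $\Delta_\phi u+q_1u\leq 0$ and let $v$ be bounded with $\Delta_\phi v+q_2v\geq 0$, where $q_1\geq q_2$. Then $v$ is a multiple of $u$, unless $v$ is negative everywhere. The exception is missing from the original statement, and we show that it is necessary.

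The proof uses the quotient $u/v$ in place of $v/u$ and compares its energy directly with that of an average of cut-off functions. It needs no Caccioppoli inequality, no preliminary bound on the total energy and no criticality theory.
\end{abstract}

{\bf Keywords:} Manifolds with density, Schr\"{o}dinger operators, Liouville theorems, Capacity, Dirichlet principle.

\section{Introduction}

A {\bf manifold with density} $(\Sigma,g,\phi)$ is a Riemannian manifold carrying the measure $dm=e^\phi\,d{\rm vol}_g$, with $\phi$ smooth. Each potential $q$ determines a {\bf gradient Schr\"{o}dinger operator}
$$ L_{\phi,q}:=\Delta_\phi+q, \qquad \Delta_\phi:=\Delta+g(\nabla\phi,\nabla\,\cdot\,). $$
Such operators govern the stability of weighted minimal hypersurfaces, self-shrinkers among them. If $\Sigma$ is closed and $L_{\phi,q}u=0$ has a positive solution, every other solution is a multiple of it. On an open manifold one asks whether this remains true of the bounded solutions.

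H. Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN} showed that it does on the line and the plane, and L. Ambrosio and X. Cabr\'{e} \cite{AC} used their method for De Giorgi's conjecture. J. M. Manzano, J. P\'{e}rez and M. M. Rodr\'{i}guez \cite{MPR} carried it to parabolic manifolds. J. M. Espinar \cite[Theorem A]{E} extended it to manifolds with density, assuming only that there are cut-off functions $\psi_i$ of bounded energy. In this method one multiplies the inequality satisfied by $v/u$ by $\psi_i^2\,v/u$ and obtains a Caccioppoli inequality, in which the unknown energy appears on both sides. Under Espinar's hypothesis that inequality is used twice: first to show that the total energy is finite, and then to bound the energy by its own tail.

Y. Pinchover \cite{P} found a second route, which leads to a general Liouville comparison principle. His argument is brief, but it draws on the fact that the positive part of a subsolution is a subsolution, on the null sequence characterization of critical operators \cite{PT}, and on the uniqueness of positive supersolutions of such operators.

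\section{Organization of the paper and Main results}

Section \ref{Sect:Operators} contains the proof of the following theorem. Finite $\phi$-capacity is recalled in Definition \ref{Def:Capacity}.

\begin{quote}
{\bf Theorem A:} {\it Suppose that $(\Sigma,g,\phi)$ has finite $\phi$-capacity, that $q_1\geq q_2$, and that
\begin{enumerate}
\item $u$ is positive and $L_{\phi,q_1}u\leq 0$;
\item $v$ is bounded and $L_{\phi,q_2}v\geq 0$.
\end{enumerate}
Then either $v/u$ is constant, or $v<0$ at every point of $\Sigma$.}
\end{quote}

The hypotheses are those of \cite[Theorem A]{E}, without completeness. In \cite{E} the second alternative is omitted, and the statement is then false on every manifold (Proposition \ref{Prop:Example}). The slip occurs in \cite[(3.2)]{E}, where the inequality for $v$ is multiplied by $v$ regardless of its sign. A sign condition does appear in \cite{P}. To make sure that nothing is lost, we also prove everything that the argument of \cite{E} yields when its inequality (3.2) is taken as the hypothesis (Theorem \ref{Th:Signed}).

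The idea is to turn the quotient upside down. On $\set{v>0}$ the function $z=u/v$ is superharmonic for the measure $v^2dm$. If $\eta\geq0$ has compact support, the set $\set{z<\eta}$ automatically stays away from infinity and from the zeros of $v$. On this set $z$ has no more energy than $\eta$, by the Dirichlet principle. Since $\eta$ can be taken large with arbitrarily small energy, $\nabla z=0$.

Thus the cut-off is compared with the unknown function rather than multiplied by it. A single estimate on a relatively compact set replaces both passes of the Caccioppoli argument, and a change of sign of $v$ requires no extra work.

In Section \ref{Sect:Applications} we recover the Liouville theorem, the description of the kernel and the rigidity of stable hypersurfaces from \cite{E}.

\begin{remark}
The ingredients are classical. The identity for a quotient goes back to Jacobi and underlies all the proofs cited above, and the weight $(v^+)^2$ occurs in \cite{P}. The energy comparison is the standard fact that supersolutions are superminimizers (see \cite{HKM}). Related truncation inequalities are used for the Liouville property of recurrent Dirichlet forms by N. Kajino \cite{K} and M. Schmidt \cite{S}. Averaging nested cut-offs is the series law for condensers, familiar from modular criteria for parabolicity \cite{GK}. Our contribution is only to combine these facts for $u/v$ on $\set{v>0}$; we do not know of an earlier proof of Theorem A along these lines.
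\end{remark}

\begin{remark}
Manifolds are connected, of positive dimension and without boundary. Solutions and potentials are smooth, and test functions are Lipschitz. Results of \cite{E} and \cite{MPR} are numbered as in the arXiv versions.
\end{remark}

\section{Gradient Schr\"{o}dinger operators}\label{Sect:Operators}

Write $\divp X:=e^{-\phi}\operatorname{div}(e^\phi X)$, so that $\Delta_\phi=\divp\nabla$. If $X$ is a smooth vector field on an open set $P$ and $f$ is a Lipschitz function with compact support in $P$, the Divergence Theorem reads
\begin{equation}\label{Eq:Parts}
\int_P g(X,\nabla f)\,dm=-\int_P f\,\divp X\,dm .
\end{equation}

The next notion is \cite[Definition 3.3]{E}.

\begin{definition}\label{Def:Capacity}
A {\bf cut-off sequence} consists of compactly supported Lipschitz functions $\psi_i:\Sigma\to[0,1]$ such that the sets $\Omega_i=\set{\psi_i=1}$ increase and exhaust $\Sigma$, that is, each compact set lies in one of them. The manifold has {\bf finite $\phi$-capacity} if some cut-off sequence satisfies $\sup_i\int_\Sigma\abs{\nabla\psi_i}^2dm<\infty$.
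\end{definition}

\begin{proof}[Proof of Theorem A]
Suppose first that $P:=\set{v>0}$ is not empty. On $P$ put $z:=u/v$ and $d\mu:=v^2dm$. Since $v^2\nabla z=v\nabla u-u\nabla v$, we have
\begin{equation}\label{Eq:Super}
\divp(v^2\nabla z)=v\Delta_\phi u-u\Delta_\phi v\leq 0 \quad\text{on } P,
\end{equation}
the middle term being at most $(q_2-q_1)uv$. Since $v$ is bounded, there are a cut-off sequence and a constant $C$ with
\begin{equation}\label{Eq:Energy}
\int_P\abs{\nabla\psi_i}^2d\mu\leq C\quad\text{for all } i .
\end{equation}

Fix a compact set $K\subset P$ and a number $t>\max_K z$. After passing to a subsequence, $\psi_1=1$ on $K$ and $\psi_{i+1}=1$ on the support of $\psi_i$. Then at almost every point at most one $\nabla\psi_i$ is nonzero. Hence $\eta:=\frac{t}{N}(\psi_1+\dots+\psi_N)$ satisfies
\begin{equation}\label{Eq:Average}
\eta=t \ \text{ on } K, \qquad \int_P\abs{\nabla\eta}^2d\mu\leq\frac{Ct^2}{N}.
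\end{equation}

The set $D:=\set{x\in P: z<\eta}$ contains $K$. It lies in $\set{x\in\Sigma: u\leq\eta v}$, which is a compact subset of $P$ because $u>0$ and $\eta\geq0$ has compact support. So we may take $f=(\eta-z)^+$ and $X=v^2\nabla z$ in \eqref{Eq:Parts}, and \eqref{Eq:Super} gives
$$ 0\leq 2\int_D g(\nabla z,\nabla\eta-\nabla z)\,d\mu\leq\int_D\left(\abs{\nabla\eta}^2-\abs{\nabla z}^2\right)d\mu . $$
Therefore $\int_K\abs{\nabla z}^2d\mu\leq Ct^2/N$ for every $N$. As $K$ is arbitrary, $z$ is locally constant on $P$. If $c>0$ is a value of $v/u$, the closed set $\set{v=cu}\subset P$ is thus also open, and so it is all of $\Sigma$.

There remains the degenerate case in which $v\leq 0$ and $v$ vanishes somewhere. Then $\Delta_\phi v+\min(q_2,0)\,v\geq L_{\phi,q_2}v\geq0$. Hopf's maximum principle \cite[Theorem 3.5]{GT} says that a solution of $\Delta_\phi v+hv\geq0$, with $h\leq0$ locally bounded, is constant if it attains a nonnegative maximum. Hence $v\equiv0$.
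\end{proof}

\begin{remark}
If ``exhaust'' is taken to mean only $\bigcup_i\Omega_i=\Sigma$, the proof changes little. Take $K\subset P\cap\Omega_k$; countably many such compact sets cover $P$. Since $\nabla\psi_j=0$ almost everywhere on $\Omega_j$,
$$ \Big|\int_P g(\nabla\psi_i,\nabla\psi_j)\,d\mu\Big|^2\leq C\int_{P\setminus\Omega_j}\abs{\nabla\psi_i}^2d\mu\longrightarrow0\quad\text{as } j\to\infty . $$
So we can choose $N$ indices beyond $k$ for which all the mixed integrals are at most $1/N$, and \eqref{Eq:Average} holds with $C+1$ in place of $C$.
\end{remark}

Next we check that the second alternative of Theorem A cannot be dropped.

\begin{proposition}\label{Prop:Example}
On every manifold with density there are functions $u,v$ satisfying conditions 1 and 2 of Theorem A, with $q_1=q_2=-1$, such that $v/u$ is not constant.
\end{proposition}
\begin{proof}
Let $\chi$ be smooth, nonconstant and compactly supported. Take $u=1$ and $v=-1+\varepsilon\chi$. Then $L_{\phi,-1}u=-1$, and $L_{\phi,-1}v=1+\varepsilon(\Delta_\phi\chi-\chi)>0$ for small $\varepsilon>0$.
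\end{proof}

When the differential inequality is invariant under $v\mapsto-v$, there is no exception.

\begin{theorem}\label{Th:Signed}
Let $u>0$ and $v$ satisfy $v\,(u\Delta_\phi v-v\Delta_\phi u)\geq0$ on $(\Sigma,g,\phi)$. If $\sup_i\int_\Sigma v^2\abs{\nabla\psi_i}^2dm<\infty$ for some cut-off sequence, then $v/u$ is constant.
\end{theorem}
\begin{proof}
We may assume that $v\not\equiv0$ and, replacing $v$ by $-v$ if necessary, that $P=\set{v>0}$ is not empty. Then \eqref{Eq:Super} and \eqref{Eq:Energy} hold, and the proof of Theorem A used nothing else in this case.
\end{proof}

The differential inequality here is the one that \cite{E} works with from its formula (3.2) onwards. For $\phi=0$ it is the one in \cite[Theorem 2.1]{MPR}. It holds whenever $q_1\geq q_2$, $L_{\phi,q_1}u\leq0$ and $vL_{\phi,q_2}v\geq0$.

\section{Applications}\label{Sect:Applications}

In this section $(\Sigma,g,\phi)$ always has finite $\phi$-capacity.

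\subsection{Liouville theorems and the kernel}

We begin with a corrected form of the theorem of Naber-Yau type in \cite[Theorem 3.2]{E}.

\begin{corollary}\label{Cor:Liouville}
In each of the following cases $w$ is constant and $qw\equiv0$.
\begin{enumerate}
\item $q\geq0$, $w\geq0$ and $L_{\phi,q}w\leq0$.
\item $q\leq0$, $w$ is bounded and not everywhere negative, and $L_{\phi,q}w\geq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $\Delta_\phi w\leq0$, and we apply Theorem A with $q_1=q_2=0$, $u=w+1$ and $v=1$. In the second we take $q_1=0$, $q_2=q$, $u=1$ and $v=w$. In both cases $w$ is a nonnegative constant, so $L_{\phi,q}w=qw$ is at once nonnegative and nonpositive.
\end{proof}

With $q=0$, the first case says that $\Sigma$ is $\phi$-parabolic. Proposition \ref{Prop:Example} shows that the sign condition in the second case is needed.

\begin{corollary}\label{Cor:Kernel}
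Suppose that $L_{\phi,q}u\leq0$ for some $u>0$. Then every bounded solution of $L_{\phi,q}v=0$ is a multiple of $u$. In particular, these solutions form a space of dimension at most one, and a nonzero one never vanishes.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Th:Signed}, noting that $v(u\Delta_\phi v-v\Delta_\phi u)=-v^2L_{\phi,q}u\geq0$.
\end{proof}

The existence of such a $u$ is equivalent to the stability of $L_{\phi,q}$ (see \cite{FCS}, and \cite[Lemma 3.1]{E} for the weighted case). In those terms Corollary \ref{Cor:Kernel} is \cite[Theorem 3.3]{E}.

\subsection{Weighted stable hypersurfaces}

Let $\Sigma$ be a hypersurface of constant weighted mean curvature in a manifold with density. Denote by $\nu$ its unit normal, by $A$ its second fundamental form, and by $\ricd={\rm Ric}-{\rm Hess}\,\phi$ the ambient Bakry-\'{E}mery-Ricci tensor. Stability of $\Sigma$ means that
$$ \int_\Sigma\left(\abs{A}^2+\ricd(\nu,\nu)\right)f^2\,dm\leq\int_\Sigma\abs{\nabla f}^2dm $$
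for every compactly supported Lipschitz function $f$. For \cite[Theorems 4.1 and 5.1]{E}, the averaging step and the usual substitution of cut-offs in this inequality are enough.

\begin{corollary}
If $\Sigma$ is stable and $\ricd\geq0$, then $A\equiv0$ and $\ricd(\nu,\nu)\equiv0$. In particular, no self-shrinker in $\mathbb R^{n+1}$ is both stable and of finite $\phi$-capacity for $\phi=-\abs{x}^2/4$.
\end{corollary}
\begin{proof}
Given a compact set $K\subset\Sigma$, let $f$ be the function $\eta$ of \eqref{Eq:Average}, built with $v=1$ and $t=1$. Then $\int_K(\abs{A}^2+\ricd(\nu,\nu))\,dm\leq C/N$ for every $N$, which proves the first claim. For $\phi=-\abs{x}^2/4$ we have $\ricd(\nu,\nu)=1/2$, which proves the second.
\end{proof}

\end{document}
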